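# A symplectic leaf of the dual Atiyah sequence determines the characteristic classes of the bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P\to M$ be a principal $G$-bundle. Mackenzie, Odzijewicz and Sliżewska describe each symplectic leaf of $T^*P/G$ as a bundle over $T^*M$ with a coadjoint orbit $\mathcal O$ as fibre, and state that the projection is not Poisson in general. For every compact connected $G$ and every orbit, we determine exactly which real characteristic classes obstruct a Poisson projection. We also reconstruct these classes from the leaf. If $G$ is simple, $\mathcal O\ne0$ and $M$ is compact, one leaf over $M$ determines $P$ up to finitely many possibilities. As a consequence, $H^*(B\mathrm{Ham}(\mathcal O);\mathbb R)\to H^*(BG;\mathbb R)$ is surjective whenever $G$ acts on $\mathcal O$ with finite kernel. This was previously known for generic orbits and for special families.

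## 1. Introduction

Cohomology has real coefficients unless stated otherwise. Let $G$ be a connected Lie group, and let $\mu:P\to M$ be a principal $G$-bundle over a connected $m$-manifold. Let $J:T^*P\to\mathfrak g^*$ be the momentum map, and let $(\mathcal O,\omega_{\mathcal O})$ be a coadjoint orbit of dimension $2n$. Put
$$S=S(P,\mathcal O)=J^{-1}(\mathcal O)/G,\qquad E=P\times_G\mathcal O,\qquad S\xrightarrow{\ r\ }E\xrightarrow{\ q\ }M .$$
Then $S$ is a symplectic leaf of $T^*P/G$. We write $\omega$ for its symplectic form.

The structure theorem [MOS, Theorem 3.5] says the following about $S$.

- The map $r$ is an affine bundle modelled on $q^*T^*M$.
- Each section $\sigma$ of $r$ gives a fibration $\pi_\sigma:S\to T^*M$, $\pi_\sigma(s)=s-\sigma(r(s))$, with fibre $\mathcal O$. It "is not a Poisson map in general".
- If $\mathcal O$ is a point, $\pi_\sigma$ is a diffeomorphism and the two symplectic forms differ by a magnetic term.

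We replace the last two assertions by sharp statements about all orbits of all compact connected groups.

### Results

Suppose that $G$ is compact. Let $\bar{\mathfrak g}$ be the sum of the simple ideals of $\mathfrak g$ that act nontrivially on $\mathcal O$. Its adjoint group $\bar G$ is a quotient of $G$, and we put $\bar P=P\times_G\bar G$. We have $\mathcal O=\chi+\bar{\mathcal O}$, where $\chi\in\mathfrak g^*$ is $G$-invariant and $\bar{\mathcal O}$ is a coadjoint orbit of $\bar G$.

Write $f(P)$ for the Chern–Weil class of an invariant polynomial $f$, without factors of $2\pi$. The **visible classes** of $(P,\mathcal O)$ are $\chi(P)$ and the classes $f(P)$, where $f$ is a homogeneous invariant polynomial of positive degree on $\bar{\mathfrak g}$. If $G$ acts on $\mathcal O$ with finite kernel, these are *all* the real characteristic classes of $P$ of positive degree. This is so when $G$ is simple and $\mathcal O\neq0$.

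Since $r$ is a homotopy equivalence, $[\omega]=r^*u$ for a unique $u\in H^2(E)$. Let $q_!$ denote integration over the fibre.

**Theorem A.** *Let $G$ be compact and connected, and let $\mathcal O$ be any coadjoint orbit.*

1. *The set $q_!\big(u^{n+1}H^*(E)\big)$ is exactly the ideal of $H^*(M)$ generated by the visible classes. In particular, $[\omega]^{n+1}=0$ if and only if all visible classes vanish.*
2. *If some visible class is nonzero, there is no Poisson map from $S$ to $T^*M$, or to any exact symplectic manifold of dimension $2m$. So no $\pi_\sigma$ is Poisson, and $S$ is not symplectomorphic to a product $T^*M\times X$.*
3. *Let $M$ be closed and oriented. The visible classes vanish if and only if there is a map $\phi:M'\to M$ of nonzero degree, from a closed connected oriented $m$-manifold, such that some $\pi_\sigma:S(\phi^*P,\mathcal O)\to T^*M'$ is Poisson.*

In part 2 the map need not be complete, surjective or fibre-preserving. Part 3 shows that no real obstruction has been missed.

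Call a symplectomorphism $S(P,\mathcal O)\to S(P',\mathcal O)$ an *equivalence* if it commutes up to homotopy with the projections to $M$. An equivalence induces an automorphism of $H^*(\mathcal O)=H^*(S)/H^{>0}(M)H^*(S)$.

**Theorem B.** *Let $G$ be compact and connected, and let $\mathcal O$ be any coadjoint orbit.*

1. *If an equivalence $S(P,\mathcal O)\to S(P',\mathcal O)$ induces the identity on $H^*(\mathcal O)$, then $P$ and $P'$ have the same visible classes.*
2. *Suppose that $M$ is compact and that $G$ acts on $\mathcal O$ with finite kernel. For each $P$, only finitely many isomorphism classes of bundles $P'$ have $S(P',\mathcal O)$ equivalent to $S(P,\mathcal O)$. Likewise, only finitely many admit a Poisson map $S(P',\mathcal O)\to T^*M$.*

**Theorem C.** *Let a compact connected group $G$ act with finite kernel on a coadjoint orbit $\mathcal O$. Let $\mathcal H$ be $\mathrm{Ham}(\mathcal O)$, $\mathrm{Diff}_0(\mathcal O)$, $\mathrm{Homeo}_0(\mathcal O)$, or the monoid of self-homotopy equivalences acting trivially on $H^*(\mathcal O)$. Then $H^*(B\mathcal H)\to H^*(BG)$ is surjective, and $\pi_*(G)\otimes\mathbb Q\to\pi_*(\mathcal H)\otimes\mathbb Q$ is injective.*

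Section 6 extends Theorem A to the leaves of the Poisson groupoid $(T^*P\times T^*P)/G$ studied in [MOS]. It also shows that the finite ambiguity in Theorem B really occurs.

### Previous work

The fibration of $S$ over $T^*M$ goes back to Sternberg [St] and Weinstein [We]. Lang and Liu [LL] extended it to all Lie groupoids, and Ni and Qi [NQ] study multiplicative magnetic terms. For a one-point orbit $\{\chi\}$, the magnetic term represents $\chi(P)$ [Kum], so that case of Theorems A and B is classical.

For $n>0$ and semisimple $G$, the literature provides the classes $\mu_k=q_!(u^{n+k})$, which obstruct $u^{n+1}=0$. To my knowledge, the best previous results on these classes and on Theorem C are as follows.

- Reznikov [Re] showed that the $\mu_k$ generate $H^*(BSU(n+1))$ when $\mathcal O=\mathbb{CP}^n$.
- Gal, Kędra and Tralle [GKT] showed that the $\mu_k$ generate $H^*(BG)$ for *generic* orbits of simple groups not of type $SO(4k)$. They also showed that this fails for some orbits.
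- Kędra and McDuff [KM] proved Theorem C for the orbits of special unitary groups. Kuribayashi [Kur] studied the homotopy statement for homogeneous spaces of rank one.
- Kędra [Ke] proved surjectivity for groups of homeomorphisms of generic orbits, and in degree four for all orbits. He expected it to hold for all effective actions.
- For monotone $\mathcal O=G/L$, Chow [Ch] used Floer theory to show that the kernel of $\pi_*(G)\otimes\mathbb Q\to\pi_*(\mathrm{Ham}(\mathcal O))\otimes\mathbb Q$ has dimension at most the semisimple rank of $L$.

Theorems A–C need no genericity and no restriction on the Lie type. In particular, the kernel bounded by Chow is zero.

The new ingredient is Theorem 3.1, an identity for Weyl group invariants. It lets us pair $u^{n+1}$ with all of $H^*(E)$, rather than only with powers of $u$. The idea of detecting $H^*(BG)$ by fibre integrals comes from [Re, KM]. Section 2 is essentially standard coupling theory (compare [GLS]), and Lemma 5.1 is a form of Deligne's splitting [De]. We include proofs of both.

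## 2. Poisson projections

Until further notice, $G$ is any connected Lie group. Fix $\lambda\in\mathcal O$ with stabilizer $L$. Then $E=P/L$ and $S=J^{-1}(\lambda)/L$. The pullback of $\omega$ to $J^{-1}(\lambda)$ is $d\gamma_P$, where $\gamma_P$ is the canonical one-form. Similarly, we write $\omega_M=d\gamma_M$ on $T^*M$.

Sections $\sigma$ of $r$ correspond to $L$-equivariant sections of $J^{-1}(\lambda)\to P$. These are the $L$-invariant one-forms $\beta$ on $P$ such that
$$\beta(\xi_P)=\lambda(\xi)\qquad\text{for all }\xi\in\mathfrak g .$$
For example, a principal connection $\theta$ gives $\beta=\lambda\circ\theta$.

The form $\Omega_\sigma=\sigma^*\omega$ represents $u$ and pulls back to $d\beta$ on $P$. It restricts to $\omega_{\mathcal O}$ on each fibre of $q$; this fixes our sign convention for $\omega_{\mathcal O}$. Under the diffeomorphism
$$P\times_MT^*M\to J^{-1}(\lambda),\qquad (p,\rho)\mapsto\beta_p+\mu^*\rho,$$
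the form $\gamma_P$ becomes $\beta+\gamma_M$. Hence $(r,\pi_\sigma)$ identifies $S$ with $E\times_MT^*M$, and
$$\omega=\pi_\sigma^*\omega_M+r^*\Omega_\sigma. \tag{2.1}$$

**Lemma 2.1.** *Let $(Y,\omega_Y)$ be a symplectic manifold of dimension $2m$. A smooth map $\phi:S\to Y$ is Poisson if and only if $(\omega-\phi^*\omega_Y)^{n+1}=0$.*

*Proof.* Put $\eta=\omega-\phi^*\omega_Y$. Since $\dim S=2m+2n$, the equation says that $\dim\ker\eta\ge2m$ at each point.

Suppose that $\phi$ is Poisson. Each Hamiltonian field $X_{\phi^*f}$ is $\phi$-related to $X_f$, so it lies in $\ker\eta$. These fields project onto $TY$, so $\dim\ker\eta\geq2m$.

Conversely, suppose that $\dim\ker\eta\ge 2m$. We have $\dim\ker T\phi\ge2n$ and $\ker\eta\cap\ker T\phi\subset\ker\omega=0$. Thus $TS=\ker\eta\oplus\ker T\phi$. The summands are $\omega$-orthogonal, and $T\phi:\ker\eta\to TY$ is a symplectic isomorphism. So $\phi$ is Poisson. ∎

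A *Poisson projection* is a Poisson map $S\to T^*M$ that commutes with the projections to $M$.

**Proposition 2.2.** *The Poisson projections are exactly the maps $\pi_\sigma$ with $\Omega_\sigma^{n+1}=0$.*

*Proof.* By (2.1) and Lemma 2.1, it suffices to show that every Poisson projection $\phi$ is some $\pi_\sigma$. On both $S$ and $T^*M$, the Hamiltonian flow of $f\in C^\infty(M)$ is translation by $\pm t\,df$, with the same sign. The map $\phi$ intertwines these flows, so it commutes with all translations. Therefore $s\mapsto s-\phi(s)$ is constant on the fibres of $r$. It defines a section $\sigma$ with $\phi=\pi_\sigma$. ∎

**From now on $G$ is compact.** Then $\mathcal O$ is a compact simply connected Kähler manifold, and all its cohomology is of type $(k,k)$. We orient it by $\omega_{\mathcal O}^n$.

Write $\lambda=\chi+\bar\lambda$, and let $\bar L\subset\bar G$ be the stabilizer of $\bar\lambda$. Then $E=\bar P/\bar L$. Let $\bar u\in H^2(E)$ be the characteristic class of the $\bar L$-bundle $\bar P\to E$ defined by $\bar\lambda|_{\bar{\mathfrak l}}$. This definition makes sense over any base, including $B\bar G$.

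A connection $\theta$ on $P$ induces a connection $\bar\theta$ on $\bar P$. The functional $\bar\lambda$ vanishes on $\bar{\mathfrak l}^\perp$ and on $[\bar{\mathfrak l},\bar{\mathfrak l}]$, so $d(\bar\lambda\circ\bar\theta)$ is a Chern–Weil form for $\bar u$. Likewise, $d(\chi\circ\theta)$ represents $\chi(P)$. The class $q_!\bar u^{n+1}$ comes from $H^2(B\bar G)=0$. Therefore
$$u=q^*\chi(P)+\bar u,\qquad q_!\bar u^{n+1}=0,\qquad q_!u^{n+1}=(n+1)\,\chi(P)\int_{\mathcal O}\omega_{\mathcal O}^n. \tag{2.2}$$

Call $E$ *flat* if it is isomorphic, as a bundle of symplectic manifolds, to $\widetilde M\times_{\pi_1(M)}\mathcal O$ for some homomorphism $\pi_1(M)\to\mathrm{Symp}(\mathcal O)$. The homomorphism need not take values in $\bar G$.

**Proposition 2.3.** *A Poisson projection exists if and only if $\chi(P)=0$ and $E$ is flat.*

*Proof.* Suppose that $\Omega_\sigma^{n+1}=0$. Then $\chi(P)=0$ by (2.2). The closed form $\Omega_\sigma$ has constant rank $2n$. Its kernel is an integrable distribution complementary to the compact fibres, with symplectic holonomy. So $E$ is flat.

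Conversely, if $E$ is flat, then $\omega_{\mathcal O}$ descends to a closed form $\Omega'$ on $E$ with $\Omega'^{\,n+1}=0$. Since $\mathcal O$ is simply connected, $[\Omega']=u+q^*b$ for some $b\in H^2(M)$. Integrating the $(n+1)$-st power over the fibre gives $b=-\chi(P)=0$.

Choose any section $\sigma$, with one-form $\beta$, and write $\Omega'=\Omega_\sigma+d\eta$. On each fibre $\eta$ is closed, hence exact. Its fibrewise primitives of mean zero form a smooth function $h$ on $E$, and $\eta-dh$ vanishes on the fibres. Adding the pullback of $\eta-dh$ to $\beta$ gives a section $\sigma'$ with $\Omega_{\sigma'}=\Omega'$. ∎

## 3. An identity for Weyl group invariants

Let $\mathfrak t=\bigoplus_j\mathfrak t_j$ be a Cartan subalgebra of a nonzero compact semisimple Lie algebra, decomposed according to the simple ideals. Let $W$ be the Weyl group. Identify $\mathfrak t$ with $\mathfrak t^*$ by an invariant inner product, and put $R=\mathbb R[\mathfrak t]$. Let $R^W_+$ be the ideal of $R^W$ consisting of the invariants without constant term.

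Let $\Delta\in R$ be the product of the $N$ positive roots. Every anti-invariant polynomial is $\Delta$ times an invariant. Hence
$$\mathcal Ah=\frac1\Delta\sum_{w\in W}\det(w)\,h\circ w$$
defines an $R^W$-linear map $\mathcal A:R\to R^W$ of degree $-N$.

**Theorem 3.1.** *Let $\lambda\in\mathfrak t^*\subset R$ have a nonzero component in every $\mathfrak t_j^*$. Let $n$ be the number of positive roots not orthogonal to $\lambda$. Then*
$$\mathcal A(\lambda^{n+1}R)=R^W_+ .$$

The proof uses the alternating kernel and the harmonicity of $\Delta$, as in Harish-Chandra's integral formula [HC].

*Proof.* The left side is a homogeneous ideal $I$ of $R^W$. We use polynomials in $(y,x)\in\mathfrak t\times\mathfrak t$, with $\mathcal A$ acting in $x$. Put $\ell=\langle y,x\rangle$.

If $\Phi(y,x)$ is invariant under the diagonal action of $W$, then $\mathcal A\Phi$ is anti-invariant in $y$. So
$$\mathcal A\Phi=\Delta(y)\,\Theta(\Phi), \tag{3.1}$$
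where $\Theta(\Phi)$ is a polynomial invariant in each variable separately. The operator $\Theta$ lowers both degrees by $N$, and is linear over the invariants in $x$.

In particular, $c=\Theta(\ell^N)$ is a constant. Applying $\Delta(\partial_y)$ to $\mathcal A(\ell^N)=c\Delta(y)$ gives $N!\,|W|=c\,\Delta(\partial)\Delta$. Thus $c\ne0$.

*Step 1: $I\subset R^W_+$.* If $n=N$, this holds for degree reasons. Otherwise, substitute $y=\lambda+t\rho$ in $\mathcal A(\ell^N)=c\Delta(y)$, for any $\rho\in\mathfrak t^*$. The right side is divisible by $t^{N-n}$, so $\mathcal A(\lambda^{n+1}\rho^{N-n-1})=0$. The powers $\rho^{N-n-1}$ span the homogeneous polynomials of that degree. Hence $I$ contains no nonzero constant.

*Step 2: if $\ell^{N+1}$ divides $\Phi$, then $\Theta(\Phi)(\lambda,\cdot)\in I$.* Substitute $y=\lambda+t\rho$ in (3.1), with $\rho$ regular, and compare the coefficients of $t^{N-n}$.

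In $(\lambda+t\rho)^{N+1}$, the coefficient of $t^k$ is divisible by $\lambda^{n+1}$ for every $k\le N-n$. So the coefficient on the left lies in $I$. The polynomial $\Delta(\lambda+t\rho)$ vanishes to order exactly $N-n$ at $t=0$. So the coefficient on the right is a nonzero multiple of $\Theta(\Phi)(\lambda,\cdot)$.

*Step 3: a formula in degree $N+2$.* Put $Q_j(y)=|y_j|^2$ and $d_j=\dim\mathfrak t_j$. Let $N_j$ be the degree of $\Delta$ in $y_j$, and let $\nabla_j^2$ be the Laplacian in $y_j$. We have $\nabla_j^2\Delta=0$, because this polynomial is anti-invariant of degree less than $N$. Hence
$$\nabla_j^2(\Delta Q_k)=\delta_{jk}(2d_j+4N_j)\Delta .$$

Suppose that $\Phi$ is homogeneous of degree $N+2$ in $y$. The $Q_j$ span the quadratic invariants, so $\Theta(\Phi)=\sum_jQ_j(y)b_j(x)$ with $b_j\in R^W$. Applying $\nabla^2_j$ to (3.1) gives $\Theta(\nabla_j^2\Phi)=(2d_j+4N_j)b_j$. If moreover $\ell^{N+1}$ divides $\Phi$, then Step 2 gives
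$$\sum_j\epsilon_j\,\Theta(\nabla_j^2\Phi)\in I,\qquad\text{where }\ \epsilon_j=\frac{Q_j(\lambda)}{2d_j+4N_j}>0. \tag{3.2}$$

*Step 4: two choices of $\Phi$.* First take $\Phi=\ell^{N+2}$. Then $\nabla_j^2\Phi=(N+2)(N+1)Q_j(x)\ell^N$, so (3.2) gives
$$Q:=\sum_j\epsilon_jQ_j\in I .$$

Next let $f\in R^W$ be nonconstant and homogeneous of degree $k_j$ in each $x_j$. Such polynomials span $R^W_+$. The polynomial $D=\langle y,\nabla f(x)\rangle$ is diagonally invariant. Take $\Phi=\ell^{N+1}D$. By Euler's identity,
$$\nabla_j^2\Phi=(N+1)\big(N\,Q_j(x)\,\ell^{N-1}D+2k_j\,f(x)\,\ell^N\big).$$
So (3.2) gives
$$N\,Q\cdot\Theta(\ell^{N-1}D)+2c\Big(\sum_j\epsilon_jk_j\Big)f\in I .$$
The factor $\Theta(\ell^{N-1}D)$ has degree zero in $y$, so it lies in $R^W$. The first term therefore lies in $I$. Since $c\neq0$ and $\sum_j\epsilon_jk_j>0$, we conclude that $f\in I$. ∎

## 4. Proof of Theorem A

**Proposition 4.1.** *For every principal $\bar G$-bundle $\bar P$ over a connected CW complex $B$, the ideal $q_!(\bar u^{n+1}H^*(E))$ of $H^*(B)$ is generated by the characteristic classes of $\bar P$ of positive degree.*

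*Proof.* If $n=0$, both ideals are zero. Otherwise choose a maximal torus $T\subset\bar L$. Let $p:\bar P/T\to E$ be the projection, and let $\mathrm{cw}:R=H^*(BT)\to H^*(\bar P/T)$ be the characteristic map. Then $p^*\bar u=\mathrm{cw}(\bar\lambda)$. We use three classical facts.

- We have $H^*(B\bar G)=R^W$, and $R\to H^*(\bar G/T)$ is onto [Bo]. By Leray–Hirsch, $\mathrm{cw}(R)$ generates $H^*(\bar P/T)$ as an $H^*(B)$-module.
- There is a constant $c_0\ne0$ such that $(qp)_!\,\mathrm{cw}(h)=c_0\,(\mathcal Ah)(\bar P)$ for all $h\in R$. This is the Borel–Hirzebruch formula [BH], a case of the localization formula [AB].
- The map $p_!$ is onto. Indeed, if $e$ is the vertical Euler class of $p$, then $p_!(e\cdot p^*h)$ is $h$ times the nonzero Euler characteristic of $\bar L/T$.

By the third fact and the projection formula,
$$q_!\big(\bar u^{n+1}H^*(E)\big)=(qp)_!\big(\mathrm{cw}(\bar\lambda^{n+1})\,H^*(\bar P/T)\big).$$
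By the first two facts, this ideal is generated by the classes $f(\bar P)$ with $f\in\mathcal A(\bar\lambda^{n+1}R)$.

The element $\bar\lambda$ is nonzero on each simple ideal of $\bar{\mathfrak g}$. The number of positive roots not orthogonal to it is $\frac12\dim\mathcal O=n$. So Theorem 3.1 applies and finishes the proof. ∎

*Proof of Theorem A(1).* By (2.2), the ideal $q_!(u^{n+1}H^*(E))$ contains $\chi(P)$. Modulo $\chi(P)$, it agrees with $q_!(\bar u^{n+1}H^*(E))$. Proposition 4.1 now gives the first assertion.

By [Bo] and Leray–Hirsch, $H^*(E)$ is free over $H^*(M)$ on homogeneous lifts of a basis of $H^*(\mathcal O)$. Consider the matrix of the pairing $(z,h)\mapsto q_!(zh)$ in this basis. Its determinant has degree zero, and is nonzero by Poincaré duality on $\mathcal O$. So the pairing is nondegenerate, and $u^{n+1}=0$ exactly when the ideal is zero.

*Proof of Theorem A(2).* Let $\phi:S\to Y$ be Poisson, with $\dim Y=2m$ and $\omega_Y$ exact. Lemma 2.1 gives $[\omega]^{n+1}=[\omega-\phi^*\omega_Y]^{n+1}=0$. By part 1, all visible classes vanish.

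*Proof of Theorem A(3).* A map of nonzero degree is injective on real cohomology. So "if" follows from part 2.

Conversely, suppose that the visible classes vanish. The algebra $H^*(\bar G)$ is generated by classes that transgress to characteristic classes [Bo]. These generators therefore extend to $\bar P$, and $H^*(M)\to H^*(\bar P)$ is injective by Leray–Hirsch. Hence $[M]$ lifts to $H_m(\bar P;\mathbb Q)$.

By Thom's theorem [Th], a nonzero multiple of this lift is represented by a smooth map $M'\to\bar P$ from a closed oriented manifold. After passing to a suitable component of $M'$, the composite $\phi:M'\to M$ has nonzero degree. The bundle $\phi^*\bar P$ has a section, so $\phi^*E$ is trivial. Also $\chi(\phi^*P)=0$. Propositions 2.3 and 2.2 give the required $\pi_\sigma$. ∎

## 5. Reconstruction: proofs of Theorems B and C

Put $V=H^*(\mathcal O)$ and $v=[\omega_{\mathcal O}]$. Let $q:E\to B$ now be any fibration with fibre $\mathcal O$ over a connected CW complex, such that $\pi_1(B)$ acts trivially on $V$. We assume no structure group.

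Since $\mathcal O$ is compact, simply connected and Kähler, Blanchard's theorem ([Bl]; see also [KM]) says that $H^*(E)\to V$ is onto. So $H^*(E)$ is free over $H^*(B)$ on homogeneous lifts of any homogeneous basis of $V$.

Let $F_k\subset H^*(E)$ be the $H^*(B)$-submodule generated by the classes of degree at most $k$. Then
$$F_k/F_{k-1}=H^*(B)\otimes V^k,\qquad F_{2n}=H^*(E).$$
The map $q_!$ is the projection to $F_{2n}/F_{2n-1}$, followed by $\int_{\mathcal O}$.

There is a unique lift $\bar u\in H^2(E)$ of $v$ with $q_!\bar u^{n+1}=0$. Indeed, changing a lift by $q^*b$ changes this integral by $(n+1)\,b\int_{\mathcal O} v^n$. For associated bundles, $\bar u$ is the class in (2.2).

Recall that for $i\geq0$, a class $a\in V^{n-i}$ is *primitive* if $v^{i+1}a=0$.

**Lemma 5.1** (after Deligne). *Every primitive $a\in V^{n-i}$ has a unique lift $\tilde a\in H^{n-i}(E)$ such that*
$$\bar u^{s}\tilde a\in F_{n+s-1}\qquad\text{for all }s>i .$$

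*Proof.* Multiplication by $\bar u$ maps $F_k$ into $F_{k+2}$. By the hard Lefschetz theorem,
$$\bar u^s:F_{n-s}/F_{n-s-1}\longrightarrow F_{n+s}/F_{n+s-1} \tag{5.1}$$
is bijective.

A nonzero difference of two lifts lies in $F_{n-s}\setminus F_{n-s-1}$ for some $s>i$. By (5.1), its product with $\bar u^s$ is not in $F_{n+s-1}$. This proves uniqueness.

For existence, start with any lift and impose the conditions for $s=i+1,\dots,n$ in turn. Those for $s>n$ hold automatically.

At stage $s$ we have $\bar u^s\tilde a\in F_{n+s}$. For $s=i+1$, this is because the class has degree $n+i+2$ and restricts to zero on the fibre. For larger $s$, it follows from the preceding condition.

By (5.1), there is $b\in F_{n-s}$ of degree $n-i$ with $\bar u^s(\tilde a-b)\in F_{n+s-1}$. Replace $\tilde a$ by $\tilde a-b$, which is still a lift of $a$. The earlier conditions persist, since $\bar u^tb\in F_{n-s+2t}\subset F_{n+t-1}$ for $t<s$. ∎

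For primitive $a\in V^{n-i}$ and $0\le j\le i$, define
$$\kappa_j(a)=q_!\big(\bar u^{\,n+1+j}\,\tilde a\big)\in H^{>0}(B).$$
By uniqueness of $\bar u$ and $\tilde a$, these classes are natural under pullback of fibrations.

**Proposition 5.2.** *For the universal bundle $E\bar G\times_{\bar G}\mathcal O\to B\bar G$, the classes $\kappa_j(a)$ generate the algebra $H^*(B\bar G)$.*

*Proof.* By the Lefschetz decomposition, the classes $v^ja$ span $V$. So the classes $\bar u^j\tilde a$ generate $H^*(E)$ as a module, and the $\kappa_j(a)$ generate the ideal $q_!(\bar u^{n+1}H^*(E))$. By Proposition 4.1, this ideal is $H^{>0}(B\bar G)$. Homogeneous generators of the augmentation ideal generate the algebra, by induction on degree. ∎

Thus every real characteristic class of $\bar P$ is a polynomial in the classes $\kappa_j(a)$ of $E$. The polynomial is independent of $P$ and $M$.

*Proof of Theorem C.* It suffices to treat the monoid $\mathcal H$, since the map from $G$ to it factors through each of the three groups. The universal fibration over $B\mathcal H$ has trivial monodromy on $V$, so it has classes $\kappa_j(a)\in H^*(B\mathcal H)$. Its pullback to $BG$ is $EG\times_G\mathcal O$. By Proposition 5.2, the images of the $\kappa_j(a)$ generate $H^*(BG)=H^*(B\bar G)$. This proves surjectivity.

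Dually, $H_*(BG;\mathbb Q)\to H_*(B\mathcal H;\mathbb Q)$ is injective. The rational Hurewicz map of $BG$ is injective, because $BG$ is rationally a product of Eilenberg–MacLane spaces. Hence $\pi_*(BG)\otimes\mathbb Q\to\pi_*(B\mathcal H)\otimes\mathbb Q$ is injective. ∎

*Proof of Theorem B.* Let $\Psi:S\to S'$ be an equivalence, and let $\sigma$ be a section of $r$. Then $g=r'\Psi\sigma:E\to E'$ is a homotopy equivalence with $g^*u'=u$ and $q'g\simeq q$. By homotopy lifting we may assume that $q'g=q$.

So $g^*$ is an isomorphism of $H^*(M)$-algebras. The induced automorphism $\psi$ of $V$ comes from a continuous self-map of $\mathcal O$. It fixes $v$, and hence $v^n$. Therefore $g^*$ preserves the filtrations and commutes with fibre integration.

By (2.2), $\chi(P')=\chi(P)$ and $g^*\bar u'=\bar u$. By uniqueness in Lemma 5.1, $g^*$ sends the distinguished lift of $a$ to the distinguished lift of $\psi a$. Thus
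$$\kappa'_j(a)=\kappa_j(\psi a). \tag{5.2}$$
If $\psi$ is the identity, Proposition 5.2 gives part 1.

For part 2, note that $\psi$ preserves the Lefschetz decomposition of $V$. It also preserves the forms $(-1)^k\int_{\mathcal O} v^{n-2k}ab$ on the primitive parts of $V^{2k}$. These forms are positive definite by the Hodge–Riemann relations. So $\psi$ is orthogonal for a fixed inner product on $V$. It also maps the integral lattice into itself, so there are only finitely many possible $\psi$. By (5.2) and Proposition 5.2, there are only finitely many possible characteristic maps $H^*(BG)\to H^*(M)$ for $P'$.

Each such map comes from only finitely many bundles. To see this, choose integral classes that freely generate $H^*(BG;\mathbb Q)$. They define a rational equivalence $BG\to K=\prod_i K(\mathbb Z,2k_i)$, whose homotopy fibre has finite homotopy groups. Since $M$ is a finite complex, the real classes determine the composite $M\to K$ up to finitely many homotopy classes. Each of these has finitely many lifts to $BG$ up to homotopy, by induction over the cells of $M$.

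The last assertion of part 2 follows from this fact and Theorem A(2). ∎

## 6. Complements and sharpness

### The Poisson groupoid

Let $\Gamma=(P\times P)/G$ be the gauge groupoid. The leaves of the Poisson groupoid $(T^*P\times T^*P)/G$ are the leaves $S_2=S(P\times P,\mathcal O)$ associated with the principal bundle $P\times P\to\Gamma$ [MOS, §4.3].

**Corollary 6.1.** *Let $\omega_2$ be the symplectic form of $S_2$.*

1. *We have $[\omega_2]^{n+1}=0$ if and only if the visible classes of $(P,\mathcal O)$ vanish. If they do not vanish, there is no Poisson map $S_2\to T^*\Gamma$.*
2. *A Poisson projection $S_2\to T^*\Gamma$ exists if and only if $\chi(P)=0$ and $E$ is flat.*

*Proof.* The first projection $P\times P\to P$ and the diagonal $P\to P\times P$ are maps of principal $G$-bundles. So each bundle is a pullback of the other. Vanishing of the visible classes is preserved by pullback. So is the existence of a form $\beta$ as in Section 2 with $(d\beta)^{n+1}=0$. Now apply Theorem A and Propositions 2.2 and 2.3. ∎

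### Regular orbits

For regular orbits over a simply connected base, Poisson projections also detect torsion.

**Proposition 6.2.** *Let $G$ be semisimple, $\mathcal O=G/T$ regular, and $M$ simply connected. A Poisson projection exists if and only if $P$ is trivial.*

*Proof.* If $P$ is trivial, apply Proposition 2.3. Conversely, a Poisson projection gives $P/T=E\cong M\times\mathcal O$, by the same proposition.

For $y\in\mathfrak t^*$, write $\mathrm{cw}(y)=b(y)+y_{\mathcal O}\in H^2(M)\oplus H^2(\mathcal O)$. Since $H^2(BG)=0$,
$$0=q_!\,\mathrm{cw}(y)^{n+1}=(n+1)\,b(y)\int_{\mathcal O}y_{\mathcal O}^n .$$
The integral is nonzero for regular $y$, so the linear map $b$ is zero.

Restricting $P\to P/T$ to $M\times\{\mathrm{pt}\}$ therefore gives a reduction of $P$ to $T$ with zero real Chern classes. Since $M$ is simply connected, $H^2(M;\mathbb Z)$ embeds in $H^2(M)$. So the reduction is trivial. ∎

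### Two examples

**Example 6.3 (the classes $\mu_k$ do not suffice).** Take $G=SO(6)$ and $\mathcal O=SO(6)/(SO(2)\times SO(4))$, so that $n=4$. In standard coordinates on $\mathfrak t$ we take $\lambda=x_1$. Then
$$x_1^5=p_1x_1^3-p_2x_1+e\,x_2x_3,$$
where $p_1=\sum_i x_i^2$, $p_2=\sum_{i<j}x_i^2x_j^2$ and $e=x_1x_2x_3$. All three generators of $H^*(BG)$ occur as coefficients, in accordance with Theorem A.

For the frame bundle $SO(7)\to S^6$ we get $u^5=e(P)\,x_2x_3\neq0$ and $u^6=e(P)^2=0$. Thus $\mu_k=0$ for every $k\ge1$, and yet the leaf has no Poisson map to $T^*S^6$.

**Example 6.4 (the finite ambiguity occurs).** Take $G=Sp(2)$, $\mathcal O=\mathbb{CP}^3$, and
$$P=SU(4)\longrightarrow SU(4)/Sp(2)=S^5 .$$
This bundle is nontrivial, because $\pi_4(SU(4))=0$ and $\pi_4(Sp(2))=\mathbb Z/2$. The form $\omega_{\mathcal O}$ is a multiple of the Fubini–Study form. So $[g,z]\mapsto([g],gz)$ is a symplectic trivialization of $E$.

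By the proof of Proposition 2.3 and by (2.1), $S$ is symplectomorphic over $S^5$ to $T^*S^5\times\mathbb{CP}^3$. This is the leaf of the trivial bundle. Hence "finitely many" in Theorem B cannot be replaced by "one", and regularity cannot be dropped from Proposition 6.2. In this example a Poisson projection exists although $P$ has no flat connection, so Theorem A(2) cannot be obtained by showing that $P$ is flat.

## References

- [AB] M. Atiyah, R. Bott, *The moment map and equivariant cohomology*, Topology 23 (1984).
- [Bl] A. Blanchard, *Sur les variétés analytiques complexes*, Ann. Sci. École Norm. Sup. 73 (1956).
- [Bo] A. Borel, *Sur la cohomologie des espaces fibrés principaux et des espaces homogènes de groupes de Lie compacts*, Ann. of Math. 57 (1953).
- [BH] A. Borel, F. Hirzebruch, *Characteristic classes and homogeneous spaces, II*, Amer. J. Math. 81 (1959).
- [Ch] C. H. Chow, *Quantum characteristic classes, moment correspondences and the Hamiltonian groups of coadjoint orbits*, arXiv:2107.08576.
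- [De] P. Deligne, *Décompositions dans la catégorie dérivée*, in *Motives*, Proc. Sympos. Pure Math. 55, Part 1 (1994).
- [GKT] Ś. Gal, J. Kędra, A. Tralle, *On the algebraic independence of Hamiltonian characteristic classes*, arXiv:1005.2038.
- [GLS] V. Guillemin, E. Lerman, S. Sternberg, *Symplectic Fibrations and Multiplicity Diagrams*, Cambridge University Press, 1996.
- [HC] Harish-Chandra, *Differential operators on a semisimple Lie algebra*, Amer. J. Math. 79 (1957).
- [Ke] J. Kędra, *On the cohomology of classifying spaces of groups of homeomorphisms*, Proc. Edinb. Math. Soc. 57 (2014); arXiv:1010.2922.
- [KM] J. Kędra, D. McDuff, *Homotopy properties of Hamiltonian group actions*, Geom. Topol. 9 (2005).
- [Kum] M. Kummer, *On the construction of the reduced phase space of a Hamiltonian system with symmetry*, Indiana Univ. Math. J. 30 (1981).
- [Kur] K. Kuribayashi, *Rational visibility of a Lie group in the monoid of self-homotopy equivalences of a homogeneous space*, arXiv:1007.4231.
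- [LL] H. Lang, Z. Liu, *Coadjoint orbits of Lie groupoids*, arXiv:1802.09923.
- [MOS] K. Mackenzie, A. Odzijewicz, A. Sliżewska, *Poisson geometry related to Atiyah sequences*, SIGMA 14 (2018), 005; arXiv:1506.03216.
- [NQ] D. Ni, K. Qi, *Magnetic cotangent groupoids*, arXiv:2606.22288.
- [Re] A. Reznikov, *Characteristic classes in symplectic topology*, Selecta Math. 3 (1997).
- [St] S. Sternberg, *Minimal coupling and the symplectic mechanics of a classical particle in the presence of a Yang–Mills field*, Proc. Nat. Acad. Sci. USA 74 (1977).
- [Th] R. Thom, *Quelques propriétés globales des variétés différentiables*, Comment. Math. Helv. 28 (1954).
- [We] A. Weinstein, *A universal phase space for particles in Yang–Mills fields*, Lett. Math. Phys. 2 (1977/78).
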